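# Kernel-distance alignment by least squares: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joshi, Kommaraju, Phillips and Venkatasubramanian showed that, in fixed dimension, the Gaussian kernel distance between two weighted point sets can be approximately minimized over rigid motions in time $O(n+\mathrm{poly}(1/\varepsilon,\log n))$. We give a short proof with a slightly better running time. The algorithm samples pairs of points, perturbs $d+1$ of them on a fixed grid, and fits a motion by least squares. The analysis uses two elementary lemmas and Hoeffding's inequality. It needs no coresets, VC theory or discretization of rotations.

## 1. The theorem and previous work

Fix the dimension $d$, on which all implied constants may depend. After rescaling, the Gaussian kernel is $K(p,q)=e^{-|p-q|^2}$. Let $P,Q\subset\mathbb R^d$ have at most $n$ points each. They carry weights $\mu,\nu$ with totals $0<W_P,W_Q\le W$. The weights are nonnegative, as they are in the argument of [1, §6]. Put

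$$\kappa(P,Q)=\sum_{p\in P}\sum_{q\in Q}\mu(p)\nu(q)K(p,q),\qquad D_K^2(P,Q)=\kappa(P,P)+\kappa(Q,Q)-2\kappa(P,Q).$$

We treat two groups $G$ at once:

- the translations, for which we set $k=1$;
- the rigid motions $x\mapsto Rx+t$ with $R\in SO(d)$, for which we set $k=d+1$.

We use the real RAM, with unit cost for random draws, elementary functions and the singular value decomposition (SVD) of a $d\times d$ matrix.

**Theorem 1.** Let $0<\varepsilon,\delta\le\frac12$ and $L=\ln\frac1{\varepsilon\delta}$. In time

$$O\Big(n+(\varepsilon^{-2}L)^{k+1}\big(\varepsilon^{-1}\ln\tfrac1\varepsilon\big)^{dk/2}\Big)$$

one can find $\hat g\in G$ such that, with probability at least $1-\delta$,

$$D_K^2(P,\hat gQ)\le\min_{g\in G}D_K^2(P,gQ)+\varepsilon W^2 .$$

### Comparison with the original statement

The final theorems of [1, §6.1 and §6.2] give the same guarantee. After $O(n+\varepsilon^{-2}\log\frac1\delta\log n)$ preprocessing there, and $O(n)$ here, the running times are as follows.

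| | Stated in [1] | Theorem 1 |
|---|---|---|
| Translations | $\varepsilon^{-(d+8)}\log^{d/2}(\frac1\varepsilon\log\frac1\delta)\log^4\frac1\delta$ | $\varepsilon^{-(d/2+4)}L^2\log^{d/2}\frac1\varepsilon$ |
| Rigid motions | $\varepsilon^{-(d^2+7d+6)/2}L^{(d+2)(d+5)/4}$ | $\varepsilon^{-(d^2+5d+8)/2}L^{d+2}\log^{d(d+1)/2}\frac1\varepsilon$ |

Our bound is never asymptotically worse. For rigid motions with $d\ge2$, the saved factor $\varepsilon^{-(d-1)}$ absorbs the extra powers of $\log\frac1\varepsilon$. For $d=1$ we have at most $\varepsilon^{-7}L^4$, against $\varepsilon^{-7}L^{9/2}$.

### Previous proofs

The proof in [1] has three stages.

1. A charging argument proves the *linking theorem*: an $\varepsilon$-sample for the superlevel sets of a kernel is an $\varepsilon$-sample for the kernel.
2. The optimal VC sampling bound of Talagrand and of Li, Long and Srinivasan then gives coresets.
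3. A recursive search through a translation grid and $d-1$ nested rotational grids aligns the coresets, with errors tracked through the recursion.

The construction of the rotational grids is omitted there. Their count also uses $\sum_{i=1}^{d-1}i=(d-1)(d-2)/2$, which undercounts. We nevertheless meet the bounds as printed.

I know of no other published proof for rigid motions. Campbell and Petersson [2] optimize this type of objective in $\mathbb R^3$ by branch and bound. Jubran et al. [3] obtain constant-factor approximations for other alignment costs, using a recursion on small witness sets. For translations, the problem is to find the mode of a kernel density estimate. Lee et al. [4] give fast algorithms for that problem using polynomial-system solving, and I claim no running-time record for it.

### What is new

The contribution is the proof of Theorem 1.

- One least-squares fit per candidate replaces the recursion of stage 3.
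- Comparing a perturbation of the optimum with its inverse shows that accuracy $\sqrt\varepsilon$ suffices, where [1] uses accuracy $\varepsilon$. This saving pays for the cruder search.
- Each candidate depends on only $k$ sampled pairs, so a union bound replaces stages 1 and 2.

The supporting tools are standard: fitting to small subsets [5], least-squares alignment [6], maximum-volume bases (Auerbach; see also [7]), and sample compression [8].

The paper [1] does not label one result as its main theorem. I take it to be the concluding alignment theorem. The other natural choice is the linking theorem, which §5 proves in full in one line. That argument is classical, and I claim no novelty for it.

## 2. Two lemmas

**Lemma 2.** If an isometry $h$ of $\mathbb R^d$ moves each of $x$ and $y$ by at most $\sqrt\varepsilon$, then

$$K(x,hy)+K(x,h^{-1}y)\ge 2K(x,y)-2\varepsilon .$$

*Proof.* Put $a=x-y$, $u=hx-x$ and $v=hy-y$. Since $h$ is an isometry, $|x-h^{-1}y|=|a+u|$ and $|a+u-v|=|a|$. Expanding squares gives

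$$\begin{aligned}|x-hy|^2+|x-h^{-1}y|^2&=|a-v|^2+|a+u|^2\\&=|a|^2+|a+u-v|^2+2\langle u,v\rangle\le 2|a|^2+2\varepsilon .\end{aligned}$$

By the AM–GM inequality, the two kernel values sum to at least $2e^{-|a|^2-\varepsilon}\ge2K(x,y)-2\varepsilon$. ∎

**Lemma 3.** Every finite nonempty $X\subset\mathbb R^d$ contains points $x_1,\dots,x_k$, not necessarily distinct, such that

$$|hx-x|\le\sum_{i=1}^k|hx_i-x_i|\qquad\text{for all }h\in G,\ x\in X .$$

*Proof.* For translations any point will do. For rigid motions, take a simplex with vertices in $X$ that has maximum volume in the affine hull of $X$. Write $x\in X$ as an affine combination $\sum_i\lambda_ix_i$ of its vertices. Replacing $x_i$ by $x$ multiplies the volume by $|\lambda_i|$, so $|\lambda_i|\le1$. Since $h$ is affine, $hx-x=\sum_i\lambda_i(hx_i-x_i)$, and the bound follows. If there are fewer than $k$ vertices, repeat one. ∎

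## 3. The search

Suppose we are given pairs $(p_j,q_j)$ for $1\le j\le N$, with weights $w_j\ge0$ summing to $1$. We want to maximize

$$f(g)=\sum_j w_jK(p_j,gq_j)\qquad(g\in G).$$

The maximum exists, because $f$ is continuous and positive, $SO(d)$ is compact, and $f\to0$ as the translation part of $g$ grows.

Set $r=\sqrt{\ln(1/\varepsilon)}$ and $\eta=\sqrt\varepsilon/(2k)$. Let $Z$ consist of the points of the grid $(\eta/\sqrt d)\,\mathbb Z^d$ with norm at most $r+\eta$. Every vector of norm at most $r$ can be rounded to $Z$ with error at most $\eta$, and

$$|Z|=O\big((\varepsilon^{-1}\ln\tfrac1\varepsilon)^{d/2}\big).$$

A *pin* is a pair of the form $(p_j+z,\;q_j)$ or $(p_j,\;q_j+z)$ with $z\in Z$.

> **Search.** For every $k$-tuple of pins $(a_1,b_1),\dots,(a_k,b_k)$, compute a *candidate* $g\in G$ minimizing $\sum_i|a_i-gb_i|^2$, with a fixed rule for ties. Return a candidate $\hat g$ with the largest value of $f$.

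Each fit takes constant time by the standard formula [6]. Let $\bar a,\bar b$ be the means. For translations take $R=I$. For rigid motions take an SVD $\sum_i(a_i-\bar a)(b_i-\bar b)^{\mathsf T}=U\Sigma V^{\mathsf T}$ with nonincreasing singular values, and set

$$R=U\,\mathrm{diag}\big(1,\dots,1,\det(UV^{\mathsf T})\big)\,V^{\mathsf T}.$$

In both cases $gx=R(x-\bar b)+\bar a$ is a minimizer. There are at most $(2N|Z|)^k$ tuples, so the search takes time $O(N^{k+1}|Z|^k)$.

**Proposition 4.** The search returns $\hat g$ with $f(\hat g)\ge\max_G f-2\varepsilon$.

*Proof.* Let $g_*$ maximize $f$. Call $j$ *near* if $|p_j-g_*q_j|\le r$. Every other index has $K(p_j,g_*q_j)<\varepsilon$. If no index is near, then $f(g_*)<\varepsilon$ and we are done. Otherwise let

$$X=\{p_j,\ g_*q_j:\ j\text{ near}\}.$$

Every $x\in X$ has a pin $(a,b)$ with

$$|a-x|+|g_*b-x|\le\eta. \tag{1}$$

Indeed, if $x=g_*q_j$, round $g_*q_j-p_j$ to $z\in Z$ and take $(p_j+z,q_j)$. If $x=p_j$, round $g_*^{-1}p_j-q_j$ to $z\in Z$ and take $(p_j,q_j+z)$.

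Choose $x_1,\dots,x_k\in X$ by Lemma 3, and give them pins $(a_i,b_i)$ satisfying (1). Let $g$ be the resulting candidate, and put $h=gg_*^{-1}$.

By (1), $|a_i-g_*b_i|\le\eta$. The fit $g$ is at least as good as $g_*$, so $\sum_i|a_i-gb_i|^2\le k\eta^2$. By Cauchy–Schwarz, $\sum_i|a_i-gb_i|\le k\eta$. Since $|hx_i-gb_i|=|x_i-g_*b_i|$, the triangle inequality and (1) give

$$\sum_i|hx_i-x_i|\le\sum_i\big(|x_i-g_*b_i|+|gb_i-a_i|+|a_i-x_i|\big)\le2k\eta=\sqrt\varepsilon .$$

By Lemma 3,

$$|hx-x|\le\sqrt\varepsilon\qquad\text{for all }x\in X. \tag{2}$$

For near $j$, Lemma 2 with $x=p_j$ and $y=g_*q_j$ now gives

$$K(p_j,gq_j)+K(p_j,h^{-1}g_*q_j)\ge2K(p_j,g_*q_j)-2\varepsilon .$$

This also holds for every other $j$, because the right side is then negative. Averaging with the weights $w_j$, we get

$$f(g)+f(h^{-1}g_*)\ge2f(g_*)-2\varepsilon .$$

But $h^{-1}g_*\in G$, so $f(h^{-1}g_*)\le f(g_*)$. Hence $f(\hat g)\ge f(g)\ge f(g_*)-2\varepsilon$. ∎

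## 4. Proof of Theorem 1

Draw $p$ from $\mu/W_P$ and $q$ from $\nu/W_Q$ independently, and set $F(g)=\mathbb E\,K(p,gq)$. Isometries preserve $\kappa(Q,Q)$, so

$$D_K^2(P,gQ)=\kappa(P,P)+\kappa(Q,Q)-2W_PW_QF(g). \tag{3}$$

Let $g_0$ maximize $F$.

> **Algorithm.** Draw $m=\lceil C\varepsilon^{-2}L\rceil$ independent pairs $(p,q)$, where $C=C(d)$ is a large constant. Give each pair weight $1/m$ and run the search.

Let $f$ be the objective defined by the sample. We use Hoeffding's inequality [9]: an average of $m$ independent $[0,1]$-valued variables exceeds its mean by more than $\varepsilon$ with probability at most $\beta=e^{-2m\varepsilon^2}$. The same bound holds for falling below the mean.

Label each candidate by the sample index, the perturbed side and the grid vector of each of its $k$ pins. There are $M=(2m|Z|)^k$ labels, and the set of labels does not depend on the sample.

Fix a label, and condition on the at most $k$ sampled pairs that it names. Its candidate $g$ is now fixed, while the other pairs remain independent with their original distribution. So $f(g)$ has conditional mean at most $F(g)+k/m\le F(g)+\varepsilon$. Therefore

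$$\Pr[f(g)>F(g)+2\varepsilon]\le\beta .$$

Also $\Pr[f(g_0)<F(g_0)-\varepsilon]\le\beta$.

We have $\ln(M+1)=O(L+\ln C)$ and $\beta\le e^{-2CL}$, so $(M+1)\beta\le\delta$ when $C$ is large enough. Thus, with probability at least $1-\delta$, none of these $M+1$ events occurs. In that case Proposition 4 gives

$$F(\hat g)\ge f(\hat g)-2\varepsilon\ge f(g_0)-4\varepsilon\ge F(g_0)-5\varepsilon .$$

By (3), the error in $D_K^2$ is at most $10\varepsilon W^2$. Running the algorithm with $\varepsilon/10$ gives the stated guarantee.

Sampling by binary search in the cumulative weights takes time $O(n+m\log n)$. This is $O(n+m^2)$, since $m\log n\le m^2+\log^2n$. The search takes time $O(m^{k+1}|Z|^k)$. Together these give the stated bound. ∎

## 5. The linking theorem

We did not need the structural theorem of [1, §5], but it too has a proof without charging.

**Theorem 5** ([1]). Let $S\subseteq P$ be finite weighted subsets of a domain $\mathcal M$, with normalized weight measures $\pi_S$ and $\pi_P$. Let $K$ be any kernel with $0\le K\le K^+$ on $P\times\mathcal M$. Suppose that every superlevel set

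$$A_{q,t}=\{p:K(p,q)\ge t\},\qquad q\in\mathcal M,\ t>0,$$

belongs to a family $\mathcal A$, and that $|\pi_P(A)-\pi_S(A)|\le\varepsilon$ for all $A\in\mathcal A$. Then for every $q\in\mathcal M$,

$$\big|\mathbb E_{p\sim\pi_P}K(p,q)-\mathbb E_{p\sim\pi_S}K(p,q)\big|\le\varepsilon K^+ .$$

*Proof.* For $p\in P$ we have $K(p,q)=\int_0^{K^+}\mathbf 1[p\in A_{q,t}]\,dt$. So the left side equals

$$\Big|\int_0^{K^+}\big(\pi_P(A_{q,t})-\pi_S(A_{q,t})\big)\,dt\Big|\le\varepsilon K^+ .\qquad∎$$

Decomposing a function into indicators is the classical mechanism behind Koksma-type inequalities; see [10] for a general form. Phillips and Tai [11] use it to compare Gaussians with rectangles.

## Appendix. The intermediate deterministic bounds of [1]

Theorem 1 does not use this appendix. It is included so that the intermediate theorems of [1, §6] are also recovered as printed.

For translations, Proposition 4 applied to all $N\le n^2$ pairs takes time $O(n^4(\varepsilon^{-1}\log\frac1\varepsilon)^{d/2})$. This is within the bound $O(n^4\varepsilon^{-d}\log^{d/2}n)$ of [1].

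For rigid motions, [1] states $n^{2d+2}\varepsilon^{-(d^2-d+2)/2}$ times logarithmic factors. The search of §3 does not reach this bound. We obtain it by combining Lemma 2 with the farthest-point scheme of [1] (compare [12]).

**Proposition 6.** For rigid motions, the guarantee of Proposition 4 can be achieved deterministically in time $O\big(N^{d+1}(\varepsilon^{-1}\log\frac1\varepsilon)^{d(d+1)/4}\big)$.

With $N\le n^2$ this implies the printed bound, because $d(d+1)/4<(d^2-d+2)/2$ for every $d$.

*Proof.* Put $\tau=\sqrt\varepsilon/d$ and $\rho=(1+\sqrt d)r+1$.

*Candidates.* Consider the pairs $(p_j,q_j+c)$ with $c\in\{\pm r\}^d$. For each $d$-tuple $(a_i,b_i)$ of these pairs with $b_1,\dots,b_d$ affinely independent, choose images $y_1,\dots,y_d$ of the $b_i$ in turn.

Let $S_i$ be the set of images of $b_i$ under rigid motions that send $b_l$ to $y_l$ for all $l<i$. Then $S_1=\mathbb R^d$, and for $i\ge2$ the set $S_i$ is a sphere of dimension $d-i+1$. Let $y_i$ range over a net of $O((\rho/\tau)^{d-i+1})$ points of $S_i$ that comes within $\tau$ of every point of $S_i\cap B(a_i,\rho)$.

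For $i=1$ the net is a grid. For $i\ge2$, let $s$ be a point of $S_i$ nearest to $a_i$. The set $S_i\cap B(a_i,\rho)$ lies within Euclidean distance $2\rho$ of $s$, and hence within geodesic distance $\pi\rho$. Take a $\tau$-dense grid for the tangent ball of radius $\pi\rho$ at $s$, and apply the sphere's exponential map, which is $1$-Lipschitz.

The $d$ images determine the motion. So there are $O(N^d(\rho/\tau)^{d(d+1)/2})$ candidates, and we evaluate each in time $O(N)$.

*Correctness.* Define $g_*$, the near indices and $X$ as in Proposition 4. We may assume that some index is near. Let

$$Y=\{q_j+c:\ j\text{ near},\ c\in\{\pm r\}^d\},$$

which affinely spans $\mathbb R^d$. Choose any $b_1\in Y$. For $i\ge2$, choose $b_i\in Y$ farthest from the affine hull of $b_1,\dots,b_{i-1}$. If $b_i=q_j+c$ with $j$ near, put $a_i=p_j$. Then $|g_*b_i-a_i|\le\rho-1$.

Start with $g=g_*$ and modify it $d$ times. After step $i$ we maintain that $gb_l=y_l$ for $l\le i$, and that $g$ is within $i\tau$ of $g_*$ on $Y$.

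At step $i$, the point $gb_i$ lies in $S_i\cap B(a_i,\rho)$, so some net point $y_i$ is within $\tau$ of it. For $i=1$, compose $g$ with the translation taking $gb_1$ to $y_1$. For $i\ge2$, compose it with a planar rotation that fixes $y_1,\dots,y_{i-1}$ and carries $gb_i$ to $y_i$ along a great circle of $S_i$. No point of $gY$ is farther from the affine hull of $y_1,\dots,y_{i-1}$ than $gb_i$ is. So no point of $gY$ moves by more than $\tau$, and the invariant holds.

The final $g$ is a candidate within $\sqrt\varepsilon$ of $g_*$ on $Y$, and hence on the convex hull of $Y$. This hull contains $q_j$ and $g_*^{-1}p_j$ for every near $j$. Thus $h=gg_*^{-1}$ satisfies (2), and the proof ends as in Proposition 4. ∎
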